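\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\calP}{\mathcal P}
\newcommand{\calC}{\mathcal C}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\hL}{\widehat L}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{The Smallest Chiral Polytopes of Large Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m=2\lfloor n/2\rfloor$. We prove that, for all sufficiently large $n$, the smallest chiral $n$-polytopes have $c_n2^mm!$ flags, where $c_n$ is an integer between $1$ and $512$. In half of these ranks we find the minimum exactly. If $n\equiv0\pmod4$ it is $2^nn!$, and up to duality it is attained by a single polytope, of type $\{8,3,\ldots,3\}$. If $n\equiv1\pmod4$ it is $2^{n+3}(n-1)!$. The lower bounds come from a structure theorem for all chiral $n$-polytopes of large rank with at most $(5/2)^nn!$ flags.
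\end{abstract}

\section{Introduction}

An \emph{abstract $n$-polytope} is a ranked poset modelled on the faces of a convex polytope of dimension $n$. Its size is measured by its number of maximal chains, or \emph{flags}. It is \emph{regular} if all of its flags are equivalent under automorphisms, and \emph{chiral} if there are two classes of flags and adjacent flags are never equivalent.

Chiral polytopes of high rank have been hard to find. Their theory was set up by Schulte and Weiss \cite{SW} in 1991, but finite examples of rank $5$ appeared only in 2008 \cite{CHP}. Pellicer \cite{P} then constructed examples in every rank, and examples of large rank with alternating or symmetric group were given in \cite{CHO}. These general constructions produce very large polytopes.

How small can a chiral polytope of a given rank be? For regular polytopes with no $2$ in their Schl\"afli symbol, Conder \cite{Co} showed that the minimum is $2\cdot4^{n-1}$ flags when $n\ge9$. For chiral polytopes the answer is known in ranks $3$, $4$, $5$ and $6$, where it is $40$, $240$, $1440$ and $18432$ (see \cite{CHP,CZ}). Conder's polytopes are tight, and the search for chiral analogues ended when Cunningham and Pellicer \cite{CP} completed the proof that tight chiral polytopes have rank at most $4$. They also pointed out that no natural family with one chiral polytope in each rank was known. In rank $n\ge8$ there is Cunningham's lower bound of $48(n-2)(n-2)!$ flags \cite[Theorem 5.5]{Cu}, and we know of no published upper bound of comparable size.

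Here we determine the minimum up to a bounded factor in all large ranks, and exactly in half of them.

\begin{theorem}\label{t:main}
Let $n$ be sufficiently large, and let $m=2\lfloor n/2\rfloor$. The smallest chiral $n$-polytopes have $c_n2^mm!$ flags, where $c_n$ is an integer with the following properties.
\begin{enumerate}
\item If $n\equiv0\pmod4$ then $c_n=1$. The smallest chiral $n$-polytope is unique up to isomorphism and duality, and has type $\{8,3,\ldots,3\}$.
\item If $n\equiv1\pmod4$ then $c_n=16$.
\item If $n\equiv2\pmod4$ then $2\le c_n\le128$.
\item If $n\equiv3\pmod4$ then $16\le c_n\le512$.
\end{enumerate}
\end{theorem}

In particular, the order of growth depends on the parity of the rank. Passing from an even rank to the next costs a bounded factor, whereas passing from an odd rank to the next costs a factor of order $n^2$.

The reason is that a small polytope of large rank has essentially only one way to be chiral. Let $\Lambda_m$ be the semidirect product of the even Clifford group of order $2^m$ with the alternating group $A_m$ (see Section~\ref{s:clifford}).

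\begin{theorem}\label{t:structure}
Let $n$ be sufficiently large, and let $\calP$ be a chiral $n$-polytope with at most $(5/2)^nn!$ flags. Then the chirality group of $\calP$ has order $2$, and the group of the smallest regular cover of $\calP$ has a normal subgroup isomorphic to $\Lambda_m$ for some $m\ge2\lfloor n/2\rfloor$. Furthermore, $\calP$ is not self-dual.
\end{theorem}

The upper bounds come from explicit polytopes, one in each rank $n\ge4$, which we build in Section~\ref{s:examples}. They generalize Roli's cube, found by Bracho, Hubard and Pellicer \cite{BHP}, whose regular cover was described by Monson \cite{Mo}. The lower bounds start from Cunningham's observation \cite{Cu} that chirality forces the middle sections of a polytope to be non-flat. In Section~\ref{s:groups} we use this to find a large alternating composition factor, and in Section~\ref{s:chirality} we locate the chirality group. Theorem~\ref{t:main} is proved in Section~\ref{s:smallest}. The lower bounds rely on the classification of finite simple groups.

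\section{Background}

We refer to \cite{ARP,SW} for the general theory of regular and chiral polytopes. Groups act on the right.

\subsection{Regularity and chirality}

Let $W$ be generated by involutions $r_0,\ldots,r_{n-1}$, subject only to $r_ir_j=r_jr_i$ for $|i-j|\ge2$. For an interval of integers $I=[a,b]$, put $W_I=\gen{r_i:i\in I}$, and write
\[ I'=[a,b-1],\qquad I''=[a+1,b]. \]
A superscript $+$ denotes the subgroup of \emph{even} elements, that is, of words of even length.

The rotation group of a chiral or orientably regular $n$-polytope $\calP$ is a quotient $\G=W^+/K$, generated by the images $\s_i$ of $r_{i-1}r_i$. The polytope has $2|\G|$ flags, and it is regular if and only if $K\triangleleft W$. The image $\G_I$ of $W_I^+$ is the rotation group of a section of rank $|I|$, and for all intervals $I$ and $J$ we have the \emph{intersection condition} $\G_I\cap\G_J=\G_{I\cap J}$. Conversely, a quotient of $W^+$ in which no $r_ir_j$ with $i\ne j$ is trivial is the rotation group of such a polytope provided that
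\begin{equation}\label{eq:int}
\G_{[a,j]}\cap\G_{[a+1,n-1]}=\G_{[a+1,j]}\qquad(0\le a<j\le n-2).
\end{equation}
This is the dual form of \cite[Lemma 2.3]{CP}; see also \cite[Lemma 10]{SW}.

Suppose that $\calP$ is chiral. The group of its smallest regular cover is $G=W/(K\cap K^{r_0})$, with generators $\rho_i$ and subgroups $G_I=\gen{\rho_i:i\in I}$. Let $X\ne1$ be the kernel of $G^+\to\G$. Every odd element conjugates $X$ to the same subgroup $X^*$, and $X\cap X^*=1$. The isomorphic image of $X^*$ in $\G$ is the \emph{chirality group} of $\calP$.

The groups $G_I$ and $X\cap G_I$ play the same roles for the section given by $I$. We call $I$ \emph{regular} if this section is regular, that is, if $X\cap G_I=1$. The intervals $[0,n-3]$ and $[2,n-1]$ are regular, because their groups are centralized by $\rho_{n-1}$ and $\rho_0$, respectively. The next lemma is a version of the argument in \cite[Theorem 3.1]{Cu}.

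\begin{lemma}\label{l:key}
If $I$ and $J$ are regular intervals with $I\cap J\neq\emptyset$, then $X\cap G_IG_J=1$.
\end{lemma}

\begin{proof}
Let $fv\in X$ with $f\in G_I$ and $v\in G_J$. By inserting $\rho_c^2$ for some $c\in I\cap J$, we may assume that $f$ and $v$ are even. The common image of $f$ and $v^{-1}$ in $\G$ lies in $\G_{I\cap J}$, so it is the image of some $g\in G_{I\cap J}^+$. By regularity, $f=g=v^{-1}$.
\end{proof}

\subsection{Flatness}

A \emph{string group on $I$} is any quotient $H$ of $W_I$. We again write $\rho_i$ for its generators and $H_J$ for its standard subgroups. We say that $H$ is \emph{flat} if $H=H_{I'}H_{I''}$, or equivalently if $H=H_{I''}H_{I'}$. We need some facts from \cite{Cu} without assuming the intersection condition.

\begin{lemma}\label{l:levels}
Let $H$ be a string group on $[a,b]$ acting transitively on a set, and let $o$ be a point fixed by $H_{[a+1,b]}$. Put $O_j=oH_{[a,j]}$ for $a-1\le j\le b$.
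\begin{enumerate}
\item If $O_j=O_{j+1}$, then $O_j=O_b$.
\item If every class of an $H$-invariant partition meets $O_j$, then every class meets each nonempty set $O_l\setminus O_{l-1}$ with $l>j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the set $O_j$ is preserved by $\rho_a,\ldots,\rho_{j+1}$ and fixed pointwise by the remaining generators. In (b), the group $H_{[a,j]}$ is transitive on the classes and preserves $O_l\setminus O_{l-1}$.
\end{proof}

\begin{lemma}\label{l:flat}
Let $H$ be a string group on $I=[p,q]$, and let $k=|I|$.
\begin{enumerate}
\item If $H_{[a,b]}$ is flat, where $p\le a\le b\le q$, then $H=H_{[p,b-1]}H_{[a+1,q]}$. In particular, $H$ is flat.
\item If $H$ is not flat, then $|H:H_{I''}|\ge k+1$ and $|H|\ge(k+1)!$. If moreover $|H|=(k+1)!$, then $H$ is $S_{k+1}$ with its Coxeter generators.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:levels}(a) to the cosets of $H_{[a+1,q]}$ in $H_{[a,q]}$. This gives $H_{[a,q]}=H_{[a,b-1]}H_{[a+1,q]}$. So the set $H_{[p,b-1]}H_{[a+1,q]}$ is invariant under right multiplication by $\rho_i$ for $i\ge a$. The same holds for $i<a$, since then $\rho_i$ centralizes $H_{[a+1,q]}$. This proves (a).

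If $H$ is not flat, then in its action on the cosets of $H_{I''}$ the sets $O_j$ strictly increase, which gives the bound on the index. The bound on $|H|$ follows by induction, using (a). If equality holds, then it holds for $H_{I''}$ and, dually, for $H_{I'}$. So each $\gen{\rho_i,\rho_{i+1}}$ has order $6$, and $H$ is a quotient of the Coxeter group $S_{k+1}$.
\end{proof}

\begin{corollary}\label{c:nonflat}
If $\calP$ is chiral and $n\ge5$, then $G_I$ is not flat for any nonempty interval $I\subseteq[1,n-2]$.
\end{corollary}

\begin{proof}
A minimal non-regular interval $J$ contains $[1,n-2]$. By Lemma~\ref{l:key} applied to $J'$ and $J''$, the group $G_J$ is not flat. Now use Lemma~\ref{l:flat}(a).
\end{proof}

\subsection{Clifford groups}\label{s:clifford}

Let $\Omega=\{1,\ldots,m\}$. The \emph{Clifford group} $\calC$, of order $2^{m+1}$, is generated by involutions $e_1,\ldots,e_m$ and a central involution $z$, with $[e_i,e_j]=z$ for $i\ne j$. For $S\subseteq\Omega$, let $e_S$ be the product in increasing order of the $e_i$ with $i\in S$. The elements $e_S$ and $ze_S$ with $|S|$ even form the subgroup $\calC^0$. Letting $S_m$ permute the $e_i$, we put
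\[ B=\calC\rtimes S_m,\qquad \Lambda=\Lambda_m=\calC^0\rtimes A_m,\qquad\text{so that } |\Lambda|=2^{m-1}m!. \]
For $\D\subseteq\Omega$ we write $\Lambda(\D)$ for the subgroup defined in the same way from $\D$.

The group $B$ is a string group with generators $b_0=e_1$ and $b_i=(i\ \,i+1)$ for $1\le i\le m-1$, and $(b_0b_1)^4=z$. The quotient $\ol B=B/\gen z$ is the group of \emph{signed permutations} of $\Omega$, that is, the group of the $m$-cube. It acts on $\Lambda$ by conjugation. The element $u=e_\Omega$ maps to $-1\in\ol B$, and if $m$ is even then
\begin{equation}\label{eq:u}
u^2=z^{m/2},\qquad u^{b_i}=uz\quad(0\le i\le m-1).
\end{equation}
For large $m$, the center of $\Lambda$ is $\gen{z,u}$ if $m$ is even and $\gen z$ if $m$ is odd.

Let $M=\F_2^\Omega$ be the module of sign changes, $E$ its submodule of vectors of even weight, and $\ol M$ the quotient of $M$ by the constant vectors. The image $V$ of $E$ in $\ol M$ is absolutely irreducible for large $m$, and $\Lambda/Z(\Lambda)=V\rtimes A_m$. Finally, let $\widetilde\Lambda=\calC^0\rtimes\widetilde A_m$, where $\widetilde A_m$ is the double cover of $A_m$.

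\subsection{Extensions of alternating groups}

We use the following known results, valid for all large $d$.
\begin{itemize}
\item[(G1)] If $A_d$ is a section of a finite linear group of degree $k$ over any field, then $k\ge d/2$ \cite[Section 5.7]{DM}. By the classification, it follows that a simple group of order $d^{O(d)}$ with a section $A_d$ is alternating.
\item[(G2)] A primitive group of degree $d$ not containing $A_d$ has order less than $4^d$ \cite{PS}, and each of its nontrivial elements moves at least $(\sqrt d-1)/2$ points \cite[Sections 5.3 and 5.4]{DM}.
\item[(G3)] If a minimal normal subgroup of a primitive group is a product of $k$ nonabelian simple groups, then the degree is at least $2^k$. This follows from the O'Nan--Scott theorem \cite[Chapter 4]{DM}.
\item[(G4)] The only nontrivial irreducible $\F_p\widetilde A_d$-module of dimension less than $2d$ is the nontrivial composition factor of the natural permutation module \cite{Ja,Wa}. Its dimension is at least $d-2$.
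\item[(G5)] The restriction $H^i(A_d,\F_2)\to H^i(A_{d-1},\F_2)$ is an isomorphism for $i\le3$ \cite{Ha,RW}.
\end{itemize}
By Shapiro's lemma, (G5) says that the inclusion of the constant vectors in $M$ induces isomorphisms on $H^i$ for $i\le3$. Since $|\ol M:V|\le2$, the long exact sequences give
\begin{equation}\label{eq:coh}
H^1(A_m,\ol M)=H^2(A_m,\ol M)=H^2(A_m,V)=0
\end{equation}
for large $m$. They also show that $\ol M$ is the only possible nonsplit module with submodule $V$ and quotient $\F_2$.

\begin{lemma}\label{l:standard}
Let $m$ be large.
\begin{enumerate}
\item The universal central extension of $V\rtimes A_m$ is $\widetilde\Lambda$.
\item The automorphism group of $V\rtimes A_m$ is $\ol B/\{\pm1\}$.
\item A proper perfect subgroup of $E\rtimes A_m$ that maps onto $A_m$ is conjugate to $A_m$ by a sign change.
\end{enumerate}
\end{lemma}

\begin{proof}
The dual of $E$ is $\ol M$. So $H_1(A_m,E)=0$, and the invariant bilinear forms on $E$ make up the one-dimensional space $\operatorname{Hom}_{A_m}(E,\ol M)$. By the Lyndon--Hochschild--Serre spectral sequence, the Schur multiplier of $E\rtimes A_m$ has order at most $4$. As $\widetilde\Lambda$ is a perfect central extension of this group with kernel of order $4$, part (a) follows.

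After composing with a permutation, an automorphism of $V\rtimes A_m$ is trivial on the quotient $A_m$, and hence on $V$ by Schur's lemma. It is then given by a cocycle, which is a coboundary in $\ol M$ by (\ref{eq:coh}). This proves (b). In (c), the subgroup meets $E$ only in constant vectors. Its image in $\ol M\rtimes A_m$ is therefore a complement to $\ol M$, and (\ref{eq:coh}) applies again.
\end{proof}

We say that a finite group $L$ is \emph{headed by $A_m$} if it has a unique maximal normal subgroup $R$, where $L/R\cong A_m$ and $A_m$ is not a composition factor of $R$. Such a group is perfect, and each of its nontrivial quotients maps onto $A_m$.

\begin{lemma}\label{l:headed}
Let $L$ be headed by $A_m$, with $m$ large.
\begin{enumerate}
\item A proper subgroup of $L$ that maps onto $L/R$ has index at least $2^{m/2}$.
\item If $|R|\le2.7^m$, then $L$ is a quotient of $\widetilde\Lambda$.
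\end{enumerate}
\end{lemma}

\begin{proof}
Consider a noncentral chief factor of $L$ inside $R$. If it is abelian, then it has order at least $2^{m/2}$ by (G1). If it is nonabelian, then it has at least $m$ simple factors. Indeed, otherwise $L$ would normalize each simple factor $T$, and by Schreier's conjecture would act on it by inner automorphisms. Then $T$ would be a quotient of $L$, and so $T\cong A_m$.

For (a) we may assume that the subgroup is maximal. In the primitive action on its cosets $R$ acts nontrivially, and so the image of $R$ contains a noncentral minimal normal subgroup. If this is abelian then its order is the degree, and otherwise we use (G3).

For (b), let $R_1=[R,L]$. Then $L/R_1$ is $A_m$ or $\widetilde A_m$, so we may assume that $R_1\ne1$. Since $L$ is perfect, $[R_1,L]=R_1$. Thus a chief factor $R_1/R_2$ is noncentral, and by its order and (G4) it is $V$. Now $|R_2|\le4\cdot1.35^m<2^{m/2}$, and so all chief factors inside $R_2$ are central.

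The group $R/R_2$ has $V$ as a central subgroup of index at most $2$, so it is abelian. It is elementary abelian, since its squares form a submodule of $V$ of order at most $2$. It is not a nonsplit extension $\ol M$, for then $L/R_2\cong\ol M\rtimes A_m$ by (\ref{eq:coh}), which would not be perfect. So it is $V$ or $V\oplus\F_2$. The hypercenter of a perfect group is its center, and hence $L/Z(L)$ is an extension of $V$ by $A_m$. This extension splits by (\ref{eq:coh}), and Lemma~\ref{l:standard}(a) finishes the proof.
\end{proof}

\section{Four families of chiral polytopes}\label{s:examples}

Let $m\ge4$ be even. By (\ref{eq:u}), the element $u$ is central in $B^+$ but not in $B$. When $u^2=1$, this suggests the group $B^+/\gen u$. To reach all ranks we combine $B$ with one of three $2$-groups $F=\gen{h_0,h_1,h_2,z}$. In each of them $z$ is a central involution, $h_i^2=[h_0,h_2]=1$, and $F_0=\gen{h_1,h_1^{h_0},h_2,z}$ has index $2$. We also specify an element $y\in F_0$ that is central in $F$ and satisfies $y^2=z^{m/2}$.

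\begin{itemize}
\item[(i)] For $m\equiv0\pmod4$, let $F=\gen{h_0}\times\gen z$ have order $4$, with $h_1=h_2=y=1$.
\item[(ii)] For $m\equiv0\pmod4$, let $F=\gen{h_0,h_1}\times\gen z$ have order $16$, where $h_0h_1$ has order $4$. Let $h_2=1$ and $y=(h_0h_1)^2$.
\item[(iii)] For $m\equiv2\pmod4$, let $\Phi$ be generated by involutions $a_1,\ldots,a_4$, subject to the relations that the commutators $a_{ij}=[a_i,a_j]$ are central and that $a_{ij}a_{ik}a_{il}=1$ whenever $\{i,j,k,l\}=\{1,2,3,4\}$. Let $h_0=(1\,2)(3\,4)$ and $h_2=(1\,3)(2\,4)$ act on the subscripts, and put
\[ F=\Phi\rtimes\gen{h_0,h_2},\qquad h_1=a_1,\qquad z=a_{12}a_{34},\qquad y=a_1a_2a_3a_4\,a_{13}. \]
\end{itemize}

Let us check (iii). The group $[\Phi,\Phi]$ is the $\F_2$-space on the edges of $K_4$ modulo the cuts. So it has order $8$, and $|F|=512$. The six elements $a_{ij}$ are distinct and nontrivial, and $z=a_{13}a_{24}=a_{14}a_{23}\ne1$. The product $a_1a_2a_3a_4$ is central in $\Phi$, and its square is $\prod_{i<j}a_{ij}=z$. Both this product and $a_{13}$ are fixed by $h_2$ and multiplied by $z$ under $h_0$. Hence $y$ is central and $y^2=z$.

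In the central product of $B$ and $F$ that identifies the two elements $z$, define
\[ \rho_i=b_ih_i,\qquad G=\gen{\rho_0,\ldots,\rho_{m-1}},\qquad x=uy, \]
where $h_i=1$ for $i\ge3$. Then $x^2=1$ and $x^{\rho_i}=xz$ for all $i$. The element $\omega=(\rho_0\rho_1)^4=z(h_0h_1)^4$ is $z$ in (i) and (ii), and $a_{34}$ in (iii). In each case it is an involution outside $D=\gen{h_1,h_2}$; in (iii) this holds because $D\cap[\Phi,\Phi]=\gen{a_{13}}$.

\begin{proposition}\label{p:even}
In each case $x\in G^+$, and $G^+/\gen x$ is the group of a chiral $m$-polytope with $2^{m-2}m!\,|F|$ flags.
\end{proposition}

\begin{proof}
Factoring out $F$ maps $G$ onto $\ol B$, and $G^+$ is the kernel of the determinant. Put $N_I=G_I\cap F$. If $0\notin I$, then the Coxeter presentation of the symmetric group shows that $N_I$ is the normal closure in $G_I$ of the elements $(h_ih_{i+1})^3$ with $i,i+1\in I$. As $F$ is a $2$-group,
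\[ N_I=\gen{h_ih_{i+1}:i,i+1\in I}\qquad(0\notin I). \]
In particular $N_{[1,m-1]}=D$. So $G\cap F$ contains $D$, $h_1^{h_0}$ and $\omega$, and hence all of $F_0$. A word that is trivial in $\ol B$ involves $\rho_0$ an even number of times, and so $G\cap F=F_0$. It follows that $|G|=2^{m-1}m!\,|F|$, and that $G$ contains $G_0=(\calC^0\rtimes S_m)F_0$ with index $2$. Thus $x\in G^+$.

We now check (\ref{eq:int}). Let $a<j\le m-2$. In $\ol B$, the group $G_{[a,j]}$ fixes the last basis vector, $G_{[a+1,m-1]}$ consists of permutation matrices, and $x$ becomes $-1$. So $x\notin G_{[a,j]}G_{[a+1,m-1]}$, and it is enough to prove the corresponding identity in $G$. Since that identity holds in $\ol B$, we only need
\[ N_{[a,j]}\cap N_{[a+1,m-1]}\le N_{[a+1,j]}. \]
If $j\ge3$, or if $j=2$ and $h_2=1$, then the last two groups are equal. If $j=1$, then the left side is $\gen\omega\cap D=1$. There remains $j=2$ in case (iii). The character of $F$ that sends $h_0,h_1,h_2$ to $-1$ is trivial on $z$, and so on $N_{[0,2]}$, whose elements are even words. Its kernel meets $D$ in $N_{[1,2]}$ and meets $N_{[2,m-1]}=\gen{h_2}$ trivially, as required.

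No $\rho_i\rho_j$ with $i\neq j$ maps to $\pm1$ in $\ol B$, so we obtain a polytope. It is chiral because $\gen x$ is not normal in $G$.
\end{proof}

For the odd ranks we use a twisted form of the flat extensions in \cite{Cu2}.

\begin{proposition}\label{p:odd}
In cases (ii) and (iii), the polytope of Proposition~\ref{p:even} is the vertex-figure of a chiral $(m+1)$-polytope with $4$ vertices.
\end{proposition}

\begin{proof}
There is an involutory automorphism $\alpha$ of $F_0$ that fixes $h_1$, $h_2$ and $z$ and multiplies $h_1^{h_0}$ by $\omega$. In (ii) this is clear, since $F_0$ is elementary abelian of order $8$. In (iii) it fixes $a_1$, $a_3$ and $h_2$, and sends $a_2\mapsto a_2a_{34}$ and $a_4\mapsto a_4a_{12}$. In both cases $\alpha$ commutes with $\alpha^{h_0}$, and $y^\alpha=yz$.

Extend $\alpha$ to $G_0$ by letting it fix $\calC^0\rtimes S_m$. We can then form $G^e=G_0\rtimes\gen{\rho_{-1},\rho_0}$, where the second factor is dihedral of order $8$ and $\rho_{-1}$ acts as $\alpha$. This is a string group on $[-1,m-1]$ that contains $G$ with index $4$. Parity extends to $G^e$, since $\alpha$ preserves it on $G_0$, and every generator conjugates $x$ to $xz$.

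The group $G_{[0,j]}\cap G_0$ is trivial for $j=0$. For $j\ge1$ it is $\gen{\rho_1^{\rho_0},\rho_1,\ldots,\rho_j}$, which contains $\omega$. So it is always $\alpha$-invariant, and hence $G^e_{[-1,j]}\cap G=G_{[0,j]}$. Since $x\in G$, this gives the remaining cases of (\ref{eq:int}) for $(G^e)^+/\gen x$.
\end{proof}

Table~\ref{tab} lists the resulting polytopes. They give all the upper bounds in Theorem~\ref{t:main}.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|l|r|}\hline
$n\bmod4$ & $m$ & Case & Type & Flags\\ \hline
$0$ & $n$ & (i) & $\{8,3,\ldots,3\}$ & $2^mm!$\\
$1$ & $n-1$ & (ii) & $\{4,8,6,3,\ldots,3\}$ & $16\cdot2^mm!$\\
$2$ & $n$ & (iii) & $\{8,24,6,3,\ldots,3\}$ & $128\cdot2^mm!$\\
$3$ & $n-1$ & (iii) & $\{4,8,24,6,3,\ldots,3\}$ & $512\cdot2^mm!$\\ \hline
\end{tabular}
\caption{A chiral $n$-polytope for each $n\ge4$}
\label{tab}
\end{table}

\section{The groups of small chiral polytopes}\label{s:groups}

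Fix a constant $\lambda$ with $2.5\le\lambda<2.7$, and call a chiral $n$-polytope \emph{small} if it has at most $\lambda^nn!$ flags. If the vertex-figure of a small polytope is chiral, then it is small for a slightly larger $\lambda$. From now on $\calP$ is small, $n$ is large, and $\G$, $G$ and $X$ are as in Section 2.1. All error terms are uniform in $\calP$.

An interval is \emph{long} if it has at least $\delta n$ elements, where $\delta>0$ is fixed. Our statements hold for each $\delta$ once $n$ is large enough.

\subsection{The alternating composition factor}

\begin{lemma}\label{l:section}
For every interval $I$, the group $\G_I$ has a section $A_d$ with $d\ge|I|-o(n)$.
\end{lemma}

\begin{proof}
For $2\le a\le n-2$ put $v_a=|G_{[a,n-2]}:G_{[a+1,n-2]}|$. By Corollary~\ref{c:nonflat} and Lemma~\ref{l:flat}, $v_a\ge n-a$. Since $[2,n-2]$ is regular, the product of the ratios $v_a/(n-a)$ is at most $n^2\lambda^n$. So $v_a\le n\log n$ for all but $o(n)$ values of $a$.

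Let $s=\lceil n^{3/4}\rceil$. After discarding $o(n)$ elements of $I$, we may assume that $I=[a,b]\subseteq[2,n-2]$, with $v_a\le n\log n$ and $b-a>5s$. Let $H=G_I$ act on the orbit $O$ of the trivial coset $o$ of $G_{[a+1,n-2]}$. Then $|O|\le n\log n$, and the sets $O_j$ of Lemma~\ref{l:levels} strictly increase.

First we find an element of small support. The $s$ groups $\gen{\rho_i,\rho_{i+1}}$ with $i=a,a+3,\ldots,a+3(s-1)$ commute with each other. Each irreducible constituent $U$ of $\mathbb C^O$ for their direct product is a tensor product. So at most $\log_2\dim U$ of the commutators $\gamma_i=[\rho_i,\rho_{i+1}]$ act nontrivially on $U$, and
\[ \sum_i\rank(\gamma_i-1)\le|O|\log_2|O|. \]
A permutation $\gamma$ moves at most $2\rank(\gamma-1)$ points. Hence some $\gamma_i$ moves at most $n^{1/3}$ points.

Let $N$ be the normal closure of this $\gamma_i$ in $H$. Lemma~\ref{l:flat}(a) gives $H=H_{[i+1,b]}H_{[a,i]}N$, so every $N$-orbit meets $O_i$. By Lemma~\ref{l:levels}(b), the orbit $oN$ has more than one point. Choose a block $\beta\ni o$ for $H$ that is maximal among those properly contained in $oN$. The stabilizer of $oN$ acts primitively on the $d$ translates of $\beta$ inside $oN$, and some conjugate of $\gamma_i$ acts nontrivially on them. That conjugate moves at most $n^{1/3}$ translates, and also $|\beta|\le n^{1/3}$.

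By Lemma~\ref{l:levels}(b), if $H_{[a,j]}$ is transitive on all translates of $\beta$ then $|\beta|>b-j$. So for the action of $H$ on these translates, the sets of Lemma~\ref{l:levels} strictly increase up to the index $b-|\beta|$. Applying part (b) of that lemma to the $N$-orbits in this action gives $d\ge b-|\beta|-i\ge s$. By (G2) our primitive group contains $A_d$. Thus $A_d$ is a section of $H^+\cong\G_I$, with $d\ge|I|-o(n)$.
\end{proof}

It follows that $|\G_I|\ge n^{|I|-o(n)}$ for every $I$. By the intersection condition, $\G$ contains the direct product $\G_{[0,a-2]}\times\G_{[a,b]}\times\G_{[b+2,n-1]}$. Since $|\G|\le n^{n+o(n)}$, we get $|\G_I|=n^{|I|+o(n)}$.

Let $I$ be long. By (G1), the group $\G_I$ has a composition factor $A_{m_I}$ with $m_I=|I|+o(n)$, and the orders of its other composition factors have product $n^{o(n)}$. Let $L_I$ be the smallest normal subgroup of $\G_I$ that has this composition factor. It is characteristic. The same construction applied to $L_I$ therefore returns $L_I$, and so $L_I$ is headed by $A_{m_I}$. Since $|\G_J:L_J|=n^{o(n)}$, we have $L_I\le L_J$ whenever $I\subseteq J$.

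For $I=[0,n-1]$ we simply write $L$ and $m$, and we let $R$ be the maximal normal subgroup of $L$. Conjugation on $L/R\cong A_m$ gives an action of $\G$ on $\Omega=\{1,\ldots,m\}$, whose kernel has order $n^{o(n)}$. Let $\D_I$ be the set of points moved by $L_I$.

\begin{lemma}\label{l:delta}
Let $I$ and $J$ be long intervals.
\begin{enumerate}
\item $L_I$ acts on $\Omega$ as $\Alt(\D_I)$. In particular, $|\D_I|=m_I$.
\item If $I\cap J$ is long, then $\D_{I\cup J}=\D_I\cup\D_J$ and $\D_{I\cap J}=\D_I\cap\D_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $L_I$ acts nontrivially, and each of its nontrivial orbits has at least $m_I$ points. Suppose that $I$ and $J$ are at distance at least $2$, so that $L_J$ centralizes $L_I$. Then $L_J$ permutes these boundedly many orbits, and induces a semiregular group on any that it preserves. As $L_J$ has no nontrivial quotient of order at most $m$, it fixes $\D_I$ pointwise. So $\D_I\cap\D_J=\emptyset$.

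Applying this to the intervals on either side of $I$ gives $|\D_I|\le|I|+2\delta n+o(n)$ for every $\delta>0$. Hence $|\D_I|=m_I+o(n)$. It follows that $L_I$ is transitive and primitive on $\D_I$, and (G2) gives (a).

For (b), we may assume that $I=[a,j]$ and $J=[i,b]$ with $a\le i\le j\le b$. Let $c=\lfloor(i+j)/2\rfloor$, and put
\[ U_t=\D_{[a,c+2t]}\cup\D_{[c-2t,b]}\qquad(0\le t\le(j-i)/5). \]
These sets increase and lie in $\D_{[a,b]}$. Since $U_0$ contains the disjoint sets $\D_{[a,c]}$ and $\D_{[c+2,b]}$, it misses only $o(n)$ points of $\D_{[a,b]}$. So $U_t=U_{t+1}$ for some $t$.

A generator $\s_k$ of $\G_{[a,b]}$ with $c-2t-1\le k\le c+2t+2$ preserves both sets defining $U_{t+1}$. Any other generator lies in one of $\G_{[a,c+2t]}$ and $\G_{[c-2t,b]}$ and centralizes the other, so it preserves $U_t$. Thus $U_t=\D_{[a,b]}$, which proves the first identity. The second follows because $\D_I=\D_{[a,c]}\cup\D_{[i,j]}$ and $\D_J=\D_{[i,j]}\cup\D_{[c+2,b]}$.
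\end{proof}

If $I$ is long and regular, let $\hL_I$ be the subgroup of $G_I^+$ that corresponds to $L_I$. It is normal in $G_I$, and so $G_I$ acts on $\D_I$.

\begin{lemma}\label{l:grow}
Let $I$ be long and regular.
\begin{enumerate}
\item If $G_I$ is not flat, then $L_{I'}$ and $L_{I''}$ are proper subgroups of $L_I$.
\item If $\D_{I'}$ and $\D_{I''}$ are proper subsets of $\D_I$, then the group induced by $G_I$ on $\D_I$ is not flat, and $|\D_I|\ge|I|+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G_I/\hL_I$ has order $n^{o(n)}$, so it is flat by Lemma~\ref{l:flat}(b). If $\hL_I$ lay in $G_{I'}$ or $G_{I''}$, then $G_I$ would be flat as well. For (b), the number $|\D_{I'}g\cap\D_{I''}|$ is the same for all $g\in G_{I'}G_{I''}$, but not for all $g\in\Alt(\D_I)$. So the induced group is not flat, and $|\D_I|!\ge(|I|+1)!$.
\end{proof}

\begin{lemma}\label{l:degree}
We have $m\ge n-O(1)$.
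\end{lemma}

\begin{proof}
Let $\D=\D_{[2,n-2]}$ and $d=|\D|$. Choose $I\subseteq[2,n-2]$ minimal subject to $|I|\ge n/2$ and $\D_I=\D$, and write $|I|=n-3-t$. Then $t=o(n)$, and $d\ge n-2-t$ by Lemma~\ref{l:grow}(b). Enlarge $I$ to $[2,n-2]$ one element at a time. By Lemmas~\ref{l:grow}(a) and~\ref{l:headed}(a), each step multiplies $|L_I|$ by at least $2^{d/2}$. Therefore
\[ 2^{dt/2}(n-2-t)!\le\lambda^nn!, \]
and so $(2^{d/2}/n)^t\le n^2\lambda^n$. Thus $t=O(1)$.
\end{proof}

\subsection{Thick and thin intervals}

\begin{proposition}\label{p:L}
Either $L=A_m$, or $L$ is a quotient of $\Lambda_m$ by a central subgroup. In the second case, each $L_I$ is the image either of $\Lambda(\D_I)$ or of a conjugate of $\Alt(\D_I)$ by a sign change on $\D_I$.
\end{proposition}

\begin{proof}
Lemma~\ref{l:degree} gives $|R|\le n^{O(1)}\lambda^n\le2.7^m$. So $L$ is a quotient of $\widetilde\Lambda$ by Lemma~\ref{l:headed}(b). The kernel either contains $\calC^0$ or is central.

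Suppose that it is central. The image of $L_I$ in $V\rtimes A_m$ lies in the derived subgroup of $V\rtimes\Alt(\D_I)$, and hence in the image of $\Lambda(\D_I)$. Lemma~\ref{l:standard}(c), applied to $\D_I$, leaves the two stated possibilities modulo $Z(L)$. A perfect subgroup is determined by its image modulo the center, so this determines $L_I$.

In all cases, then, $L_I$ contains the image of a conjugate of the double cover of $\Alt(\D_I)$. So it contains the image of the central involution of $\widetilde A_m$. Taking two disjoint long intervals, we see from the intersection condition that this image is trivial. Thus $L$ is a quotient of $\Lambda$.
\end{proof}

We call a long interval $I$ \emph{thin} if $L_I\cong\Alt(\D_I)$, and \emph{thick} otherwise. An interval that contains a thick interval is thick.

\begin{lemma}\label{l:glue}
If $I\cap J$ is long, then $L_{I\cup J}=\gen{L_I,L_J}$. If moreover $I$ and $J$ are thin, then so is $I\cup J$.
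\end{lemma}

\begin{proof}
By Lemma~\ref{l:delta}, the perfect group $U=\gen{L_I,L_J}$ acts as $\Alt(\D_{I\cup J})$. This settles the case $L=A_m$. It also settles the case where $I$ or $J$ is thick, since then $U$ contains the image of $e_pe_q$ for all $p,q\in\D_{I\cup J}$.

Otherwise $L_I$ and $L_J$ are the images of $\Alt(\D_I)^v$ and $\Alt(\D_J)^w$, for sign changes $v$ on $\D_I$ and $w$ on $\D_J$. Both contain $L_{I\cap J}$, so $v=\pm w$ on $\D_I\cap\D_J$. After replacing $w$ by $-w$ if necessary, $v$ and $w$ have a common extension. Hence $U\cong\Alt(\D_{I\cup J})$.

In particular, $U$ does not change if we shorten $I$ and $J$ while keeping their union and a long overlap. For each generator $\s_k$ of $\G_{I\cup J}$, we can do this so that each of $\G_I$ and $\G_J$ contains $\s_k$ or commutes with it. Thus $U$ is normal in $\G_{I\cup J}$, and so $U=L_{I\cup J}$.
\end{proof}

\section{The chirality group of a small chiral polytope}\label{s:chirality}

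A \emph{splitting} is a pair of regular intervals $I=[0,j]$ and $J=[i,n-1]$ with $I\cap J$ long. Define $\hL=\gen{\hL_I,\hL_J}\le G^+$. By Lemma~\ref{l:glue}, this group maps onto $L$.

\begin{proposition}\label{p:lift}
The group $\hL$ does not depend on the splitting, and it is normal in $G$, of index $n^{o(n)}$. It is centralized by $X$. Like $L$, it is either $A_m$ or a quotient of $\Lambda_m$ by a central subgroup.
\end{proposition}

\begin{proof}
If $[0,k]$ is regular and $k>j$, then $\hL_{[0,k]}=\gen{\hL_I,\hL_{[i,k]}}$ by Lemma~\ref{l:glue}. This and its dual show that $\hL$ is independent of the splitting. Each $\rho_k$ normalizes $\hL_I$ and $\hL_J$ for any splitting with $k\notin\{i-1,j+1\}$, and so $\hL\triangleleft G$.

Let $\psi:\hL\to L/Z(L)$ be the natural map, and let $c\in I\cap J$. We claim that there is a signed permutation $\beta$ of $\Omega$ (an ordinary permutation if $L=A_m$) such that
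\begin{equation}\label{eq:beta}
\psi(g^{\rho_c})=\psi(g)^\beta\qquad\text{for all }g\in\hL.
\end{equation}
Conjugation by $\rho_c$ is an automorphism of $\hL_I\cong L_I$. By Proposition~\ref{p:L} it is induced by a signed permutation $\beta_I$ of $\D_I$. In the thick case this follows by lifting to the universal central extension and using Lemma~\ref{l:standard}. We obtain $\beta_J$ in the same way. Both induce the same automorphism of $\psi(\hL_{I\cap J})$, so they preserve $\D_I\cap\D_J$ and agree there up to sign. After replacing $\beta_J$ by $-\beta_J$ if necessary, they have a common extension $\beta$. This satisfies (\ref{eq:beta}) on $\hL_I$ and $\hL_J$, and so on $\hL$.

By (\ref{eq:beta}), the group $X^*\cap\hL$ maps into $Z(L)$. It does so injectively, and hence it is central in $\hL$. So is its conjugate $X\cap\hL$. Thus $\hL$ is a perfect central extension of $L$, and the map $\widetilde\Lambda\to L$ lifts to $\hL$. The central involution of $\widetilde A_m$ maps into $\hL_I\cong L_I$, so its image is again trivial.

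Since $[X,\hL]\le Z(\hL)$ and $\hL$ is perfect, $X$ centralizes $\hL$. Then so does $X^*$, which therefore embeds in the kernel of the action of $\G$ on $\Omega$. Hence $|G:\hL|\le2|X|\,|\G:L|=n^{o(n)}$.
\end{proof}

All of $G$ now acts on $\Omega$. If $\hL\ne A_m$, then $G$ acts on $\hL$ by signed permutations, which are defined up to sign. We use the symbols $e_S$, $z$ and $u$ also for their images in $\hL$.

\begin{proposition}\label{p:chiral}
After replacing $\calP$ by its dual if necessary, the following hold.
\begin{enumerate}
\item Every long interval $[0,j]$ is thick, and every long regular interval $[i,n-1]$ is thin.
\item $\hL=\Lambda_m$, and $X=\gen x$ has order $2$, with $x^{\rho_k}=xz$ for all $k$.
\item Some $\rho_k$ with $k\ge2$ is central modulo $\hL$.
\item For $k\ge0.9n$, the generator $\rho_k$ acts on $\Omega$ as an odd permutation.
\end{enumerate}
\end{proposition}

\begin{proof}
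Let $(I,J)$ be a splitting and let $1\ne x\in X$. By Lemma~\ref{l:flat}(b), the image of $G_{[i-1,j+1]}$ in $G/\hL$ is flat. So by Lemma~\ref{l:flat}(a) we can write $x=flv$, with $f\in G_I$, $l\in\hL$ and $v\in G_J$. As in Lemma~\ref{l:key}, we may take $f$ and $v$ even.

Since $x$ acts trivially on $\Omega$, the element $l$ acts as $f^{-1}v^{-1}$. So it maps $\Omega\setminus\D_I$, which is a subset of $\D_J$, into $\D_J$. Some element of $\Alt(\D_J)$ agrees with $l$ on $\Omega\setminus\D_I$, and hence $l$ acts as an element of $\Alt(\D_I)\Alt(\D_J)$. Absorbing elements of $\hL_I$ and $\hL_J$ into $f$ and $v$, we get
\begin{equation}\label{eq:frv}
x=frv,\qquad f\in G_I^+,\quad v\in G_J^+,
\end{equation}
where $r\in\hL$ acts trivially on $\Omega$.

By Lemma~\ref{l:key}, $r\notin G_IG_J$. So $\hL\ne A_m$, and $r\in e_S\gen z$ for a set $S$ of even size. Such a set is the symmetric difference of an even subset of $\D_I$ and an even subset of $\D_J$. Therefore $I$ and $J$ are not both thick. By Lemma~\ref{l:glue} they are not both thin. Up to duality, then, $[0,n-3]$ is thick and $[2,n-1]$ is thin. Pairing other intervals with these two gives (a).

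Now fix $i=\lfloor n/3\rfloor$ and $j=\lfloor2n/3\rfloor$. By composing $\Lambda\to\hL$ with a sign change, we may assume that $\hL_J=\Alt(\D_J)$. Put $T=\D_{[j+2,n-1]}$, so that $\hL_{[j+2,n-1]}=\Alt(T)$. Since $[0,n-3]$ is thick and $\Omega\setminus T\subseteq\D_{[0,n-3]}$, we have
\begin{equation}\label{eq:avoid}
e_U\gen z\subseteq G_{[0,n-3]}\quad\text{for every set $U$ of even size disjoint from $T$.}
\end{equation}
Both $f$ and $x$ centralize $\Alt(T)$, so $\Alt(T)^r=\Alt(T)^{v^{-1}}\le\hL_J$. The commutators of $r$ with $\Alt(T)$ thus lie in $\hL_J$ and act trivially on $\Omega$, so they are trivial. Hence $S$ contains $T$ or is disjoint from it. The second option contradicts (\ref{eq:avoid}) and Lemma~\ref{l:key}, applied to $[0,n-3]$ and $J$. So in every factorization (\ref{eq:frv}), and for every choice of $S$,
\begin{equation}\label{eq:ST}
T\subseteq S.
\end{equation}
In particular, if $m$ is even then $u\notin\gen z$ in $\hL$, since otherwise we could replace $S$ by its complement.

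Let $x_1$ and $x_2$ be nontrivial elements of $X$. Write $x_1=f_1r_1v_1$ and $v_1x_2v_1^{-1}=f_2r_2v_2$ as in (\ref{eq:frv}). Then
\[ x_1x_2=(f_1f_2)(r_1^{f_2}r_2)(v_2v_1). \]
As $f_2$ fixes $T$ pointwise, (\ref{eq:ST}) and (\ref{eq:avoid}) put the middle factor in $G_{[0,n-3]}$. So $x_1x_2=1$ by Lemma~\ref{l:key}. This shows that $|X|=2$.

It follows from Lemma~\ref{l:degree} that $|G:\hL|\le4|\G:L|\le n^{O(1)}1.35^n$. If (c) failed, we could greedily choose at least $n/4-2$ nonabelian subgroups $\gen{\rho_k,\rho_{k+1}}$ of $G/\hL$ that commute with each other. The group they generate maps onto the product of their inner automorphism groups, so it would have order at least $4^{n/4-2}$. Since $\sqrt2>1.35$, this proves (c).

Because $|X^*|=2$, the nontrivial element $\xi=[x,\rho_k]$ does not depend on $k$. It centralizes $\hL$, and by (c) it lies in $\hL$. So $\xi\in Z(\hL)$.

Let $k\ge0.9n$. Then $\rho_k$ centralizes $\hL_{[0,k-2]}$, so it acts as a signed permutation that we may take to be the identity on $\D_{[0,k-2]}$. It also normalizes $\Alt(\D_J)$, so its signs are constant on $\D_J$. Thus it acts as an ordinary permutation, whose support lies in $T\subseteq S$. If $\varepsilon\in\{0,1\}$ is the parity of this permutation, then $r^{\rho_k}=z^\varepsilon r$. Since $\rho_k$ commutes with $f$, we get
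\[ \xi=z^\varepsilon[v,\rho_k]\in z^\varepsilon G_J^+. \]
If $m$ were even and $\xi\in u\gen z$, then $r=(r\xi^{-1})\xi$ would lie in $G_{[0,n-3]}G_J$ by (\ref{eq:avoid}), contradicting Lemma~\ref{l:key}. So $\xi=z\ne1$. Hence $Z(\Lambda)$ embeds in $\hL$, and (b) follows. Finally, $z\in G_{[0,i-1]}^+$ by (a), so $z\notin G_J^+$ by the intersection condition. Therefore $\varepsilon=1$, which is (d).
\end{proof}

From now on we choose between $\calP$ and its dual as in Proposition~\ref{p:chiral}.

\begin{proposition}\label{p:thin}
Suppose that $[1,n-1]$ is thin. Then $m\ge n$. If $m=n$, then $m$ is even, and we can identify $\hL$ with $\Lambda_m$ so that $\hL_{[1,n-1]}=A_m$ and each $\rho_k$ acts as $b_k$.
\end{proposition}

\begin{proof}
The interval $[1,n-1]$ is regular, since otherwise Proposition~\ref{p:chiral} applied to the vertex-figure would make it thick. Its long subintervals $I$ are thin, so $|L_I|$ is determined by $\D_I$. By Corollary~\ref{c:nonflat} and Lemma~\ref{l:grow}, every long $I\subseteq[1,n-2]$ satisfies
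\begin{equation}\label{eq:strict}
\D_{I'}\ne\D_I,\qquad\D_{I''}\ne\D_I,\qquad|\D_I|\ge|I|+1.
\end{equation}
Assume that $m\le n$, and write $D_k=\D_{[1,k]}$. For $k\ge0.9n$, the generator $\rho_k$ acts as an odd involution that fixes $D_{k-2}$ pointwise and preserves $D_k$. If $k\le n-2$ it does not preserve $D_{k-1}$, because $G_{[1,k]}$ is transitive on $D_k$.

Suppose that $D_{n-1}=D_{n-2}$. The support of $\rho_{n-1}$ avoids $\D_{[0,n-3]}$, so it lies in $D_{n-2}\setminus D_{n-3}$. This set therefore has at least two points. By (\ref{eq:strict}) we must have $D_{n-2}=\Omega$ and
\[ D_{n-4}\setminus D_{n-5}=\{a\},\qquad D_{n-3}\setminus D_{n-4}=\{b\},\qquad \Omega\setminus D_{n-3}=\{c,d\}. \]
Being odd, $\rho_{n-3}$ acts as $(a\ b)$. Also $\rho_{n-2}$ acts as $(b\ c)$, say. Each $\rho_k$ with $1\le k\le n-4$ preserves $\{c,d\}$ and commutes with $(b\ c)$. So $G_{[1,n-2]}$ fixes $d$, which is a contradiction.

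Thus $|D_{n-1}|>|D_{n-2}|\ge n-1$. It follows that $m=n$ and $D_{n-1}=\Omega$. Moreover $\D_{[2,n-1]}\ne\Omega$, since this set meets $D_{n-2}$ in the proper subset $\D_{[2,n-2]}$. By Lemmas~\ref{l:grow}(b) and~\ref{l:flat}(b), we can number the points so that $\rho_k$ acts on $\Omega$ as $(k\ \,k+1)$ for $k\ge1$.

After a sign change, $\hL_{[1,n-1]}=A_m$. For $k\ge1$ the generator $\rho_k$ normalizes this subgroup, so it acts on $\Lambda$ as $b_k$. The signed permutation induced by $\rho_0$ centralizes $\Alt(\Omega\setminus\{1\})$, so it is $\pm1$ or $\pm b_0$. Since $L$ is not simple, $A_m$ is not normal in $G$. Hence $\rho_0$ acts as $b_0$.

Suppose that $m$ is odd, so that $\det(-1)=-1$. Then the action $G\to\ol B/\{\pm1\}$ lifts to a homomorphism $\varphi:G\to\ol B$ for which $\det\varphi(g)$ is the parity of $g$. It sends $\rho_k$ to $b_k$ and $x$ to $1$. In (\ref{eq:frv}), $\varphi(f)$ fixes the last basis vector and $\varphi(v)$ is a permutation matrix. But $m\in T\subseteq S$, so $\varphi(r)$ negates the last basis vector. This contradicts $\varphi(x)=1$.
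\end{proof}

\begin{corollary}\label{c:thick}
Suppose that $[1,n-1]$ is thick. Then the vertex-figure of $\calP$ is chiral and satisfies the hypothesis of Proposition~\ref{p:thin}. In particular, $m\ge m_{[1,n-1]}\ge2\lfloor n/2\rfloor$.
\end{corollary}

\begin{proof}
By Proposition~\ref{p:chiral}(a), the interval $[1,n-1]$ is not regular and $[2,n-1]$ is thin. So Proposition~\ref{p:thin} gives $m_{[1,n-1]}\ge n-1$, with equality only if $n-1$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
Combine Propositions~\ref{p:chiral} and~\ref{p:thin} with Corollary~\ref{c:thick}. The polytope is not self-dual, because exactly one of $[0,n-3]$ and $[2,n-1]$ is thick, and so the corresponding sections have non-isomorphic rotation groups.
\end{proof}

\section{The smallest chiral polytopes}\label{s:smallest}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\calP$ be a chiral $n$-polytope with as few flags as possible. By Table~\ref{tab} it is small. It has $2|\G|=|G|/2$ flags, and $L=\Lambda/(X\cap\Lambda)$ has order at least $2^{m-2}m!$. If $m>2\lfloor n/2\rfloor$, then for large $n$ this exceeds the entry in Table~\ref{tab}. So $m=2\lfloor n/2\rfloor$.

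Write the number of flags as $c_n2^mm!$. The element $x$ is an involution other than $z$ that centralizes $\Lambda$. If $m\equiv2\pmod4$, then $Z(\Lambda)$ is cyclic by (\ref{eq:u}), and so $x\notin\Lambda$. In that case $L\cong\Lambda$ and $c_n$ is an integer.

If $[1,n-1]$ is thick, then $m_{[1,n-1]}=m$ by Corollary~\ref{c:thick}, and so $L\le\G_{[1,n-1]}$. The index of $\G_{[1,n-1]}$ in $\G$ is the number of vertices, which is at least $3$ by \cite[Proposition 5.1]{Cu}.

\medskip\noindent\emph{Even rank.}
Here $m=n$. If $[1,n-1]$ is thick, then $c_n\ge3/2$ by the last paragraph. Otherwise, by Proposition~\ref{p:thin}, $G$ induces on $\Lambda$ the whole group $\ol B/\{\pm1\}$, of order $2^{m-1}m!$. The kernel $C_G(\Lambda)$ of this action contains $Z(\Lambda)$, of order $4$. Thus $c_n\ge1$.

Suppose that $c_n=1$. Then $C_G(\Lambda)=Z(\Lambda)$, so $x\in\{u,uz\}$ and $m\equiv0\pmod4$. Together with Table~\ref{tab}, this proves (c) and the value in (a).

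For uniqueness, note that $Z(\Lambda)$ now has exponent $2$. We have $(\rho_0\rho_1)^2\in e_1e_2Z(\Lambda)$, and so $(\rho_0\rho_1)^4=z$. For $k\ge1$, the element $(\rho_k\rho_{k+1})^3$ lies in $Z(\Lambda)$ and commutes with some generator, so it lies in $\gen z$ by (\ref{eq:u}). Since $\G_{[0,1]}\cap\G_{[1,n-1]}=1$, it is trivial. Thus $G_{[1,n-1]}\cong S_m$. The conjugates of $\rho_0$ under this group are $m$ involutions that are permuted naturally, and by $2$-transitivity any two of them have commutator $z$. So $b_k\mapsto\rho_k$ defines an epimorphism $B\to G$, which is an isomorphism because the orders agree. Hence $\G$ is $B^+/\gen u$ or $B^+/\gen{uz}$. Conjugation by $b_0$ interchanges these, so they are the two enantiomorphic forms of one polytope. This proves (a).

\medskip\noindent\emph{Odd rank.}
Here $m=n-1$, so $[1,n-1]$ is thick by Proposition~\ref{p:thin}. Put $H=G_{[1,n-1]}$. By Corollary~\ref{c:thick} and Proposition~\ref{p:thin}, the group $H$ contains $x$ and $\Lambda$, the generator $\rho_k$ acts as $b_{k-1}$ for $k\ge1$, and $A_m\le G_{[2,n-1]}$. The generator $\rho_0$ centralizes $A_m$, so it centralizes $\Lambda$.

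As $m$ is even, both the determinant and the parity of the number of negative entries are defined on $\ol B/\{\pm1\}$. They give characters $\det$ and $\tau$ of $G$. The character $\det$ agrees with the parity of words on $H$, but not on $\rho_0$. So the number of vertices $|G:H|$ is even, and hence at least $4$.

We claim that $\rho_1$ and $\rho_2$ do not commute modulo $\Lambda$. Otherwise $H=\Lambda G_{[2,n-1]}\gen{\rho_1}$, and the kernel of $\tau$ in $H$ is $\Lambda G_{[2,n-1]}$. This subgroup contains $x$ and is centralized by $\rho_0$, which contradicts $x^{\rho_0}=xz$.

So the image of $\gen{\rho_1,\rho_2}$ in $H/\Lambda$ is a nonabelian dihedral group. The characters $\det$ and $\tau$ map it onto a group of order $4$, so it has order at least $8$. Its center consists of even elements. By Proposition~\ref{p:chiral}(c), the group $H/\Lambda$ has an odd central element, and therefore $|H:\Lambda|\ge16$. We conclude that
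\[ |G|/2\ge4\cdot16\cdot2^{m-1}m!/2=16\cdot2^mm!. \]
Together with Table~\ref{tab}, this proves (b) and (d).
\end{proof}

\section{Concluding remarks}

We have not determined $c_n$ for $n\equiv2,3\pmod4$. In those ranks $u$ has order $4$, and in Section~\ref{s:examples} we corrected this with a central element of order $4$ in a group of order $512$. We do not know whether there is a cheaper correction that respects the intersection condition.

We have also not made explicit the rank from which Theorem~\ref{t:main} holds. Some restriction is needed, since the smallest chiral polytopes of ranks $4$, $5$ and $6$ all lie below the stated bounds. It would be interesting to know the last rank in which such an exception occurs.

\end{document}
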